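\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vpi}{\varpi}
\newcommand{\vep}{\varepsilon}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Ver}{{\rm Ver}}

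\begin{document}

\begin{center}\Large
{\bf Galois actions on torsion points of non-universal
one-dimensional formal modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} Let $\fo$ be the ring of integers of a
non-Archimedean local field with residue field $\bbF_q$. Let $X$ be a
one-dimensional formal $\fo$-module over a complete normal local
domain, of height $n$ at the closed point and of height $h<n$ at the
generic point. For the universal module on a height stratum, Strauch
proved that the Galois group acts on the Tate module through all of
$GL_{n-h}(\fo)$. We replace universality by conditions on the divisor
of the Hasse invariant. Suppose that the height is $h+1$ at the generic
points of this divisor. If the divisor is regular, the representation
is surjective, so that a base of dimension two suffices for every $n$.
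If the divisor is reduced and $q\ge7$, the image is a parahoric
subgroup. In all cases the image is open, with an explicit bound in
terms of the multiplicity of the divisor. A variant for $p$-divisible
groups of any dimension shows that, for odd $p$, the universal
deformation of every smooth curve of genus $g\ge2$ and $p$-rank zero
has monodromy group $GL_g(\bbZ_p)$.}

\tableofcontents

\section{Preliminaries}

Throughout, $F$ is a non-Archimedean local field of any
characteristic, $\fo$ its ring of integers, $\vpi$ a uniformizer and
$\bbF_q$ the residue field, of characteristic $p$. Let $A$ be an
$\fo$-algebra which is a complete noetherian normal local domain, with
maximal ideal $\fm\ni\vpi$, algebraically closed residue field $\bbF$
and field of fractions $K$. Let $X$ be a one-dimensional formal
$\fo$-module over $A$. For a prime $\fq$ of $A$ we write $h(\fq)$ for
the $F$-height of $X$ over the residue field of $\fq$, which is zero
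if $\vpi\notin\fq$. We put
$$h=h(0),\qquad n=h(\fm),\qquad d=n-h,$$
and assume $h<n<\infty$. In a coordinate $Y$ on $X$ we have
$$[\vpi]_X(Y)=f(Y^{q^h}),\qquad f(Y)=uY+\cdots\in A[[Y]],$$
where $f$ has Weierstrass degree $q^d$. The non-zero element $u\in\fm$
is the {\it Hasse invariant}. It equals $\vpi$ if $h=0$. The positive
integers
$$r(\fq)=h(\fq)-h \qquad (\fq\ni u)$$
will be called the {\it jumps} of $X$.

\medskip

Fix an algebraic closure $K^a$ of $K$. The Tate module
$T=\varprojlim_m X[\vpi^m](K^a)$ is free of rank $d$ over $\fo$, and it
is also the Tate module of the \'etale quotient of $X[\vpi^\infty]_K$.
Our subject is the monodromy group
$$\Gamma={\rm im}\bigl(\Aut(K^a/K)\longrightarrow GL(T)\simeq
GL_d(\fo)\bigr).$$
We put $V=T\otimes F$ and $\bar T=T/\vpi T$. For a subgroup $H$ of
$GL(T)$, we denote by $\bar H$ its image in $GL(\bar T)$ and by $H(m)$
the group of its elements which are congruent to $1$ modulo $\vpi^m$.

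\medskip

The module $X$ is induced from Drinfeld's universal deformation
\cite{D} over $R_0=\hat\fo^{nr}[[u_1,\ldots,u_{n-1}]]$. With the
coordinates of \cite{St1}, where $u_0=\vpi$ and $u_n=1$, the element
$u$ is the image of $u_h$. The number $1$ is a jump exactly when
$u_{h+1}$ is not nilpotent in $A/uA$.

\medskip

Strauch \cite{St1}, Thm. 2.1, proved that $\Gamma=GL(T)$ for
$A=R_0/(u_0,\ldots,u_{h-1})$, that is, when all $d$ elements
$u_h,\ldots,u_{n-1}$ are independent parameters. The case
$\fo=\bbZ_p$, $h=0$ is in \cite{RZ}. Lau \cite{L} deduced from
Strauch's theorem the surjectivity on the $p$-rank strata in the
universal deformation of any connected $p$-divisible group, and Tian
\cite{T} gave another proof for the ordinary locus when the $a$-number
is one. All these theorems concern universal families. For arbitrary
modules over a discrete valuation ring one has the open image theorem
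of Serre and Sen in mixed characteristic \cite{Se1}, \cite{Sen}. In
characteristic $p$ one has the results of Gross \cite{G} for $d=1$, and
the results of Chai \cite{C} and Phillips \cite{Ph} on irreducibility
and ramification. Here we determine $\Gamma$, or bound its index,
without assuming universality. The proofs do not use Strauch's
surjectivity theorem.

\medskip

Several ingredients have a history. The Singer cycle coming from a
transversal curve appears in \cite{Se2}, Prop. 9, and \cite{T}, Prop.
5.8. Completing the base at a non-closed point is Lau's device.
Abhyankar and his collaborators used transitive linear groups and
Singer cycles to compute Galois groups of additive polynomials and
their iterates, cf. \cite{Ab}, \cite{AS}. The product of three
homologies in section 5 is modelled on Borevich's work \cite{Bo} on
overgroups of the diagonal torus.

\section{Statement of the results}

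The first theorem treats the case of a regular Hasse divisor.

\begin{thm}\label{regular}
Suppose that $A$ is regular and $u\notin\fm^2$.

i) There is a subfield $\bbF_{q^s}\subset\End(\bar T)$ such that
$\bar\Gamma\simeq GL_{d/s}(\bbF_{q^s})$ is the group of all
$\bbF_{q^s}$-linear automorphisms of $\bar T$. The integer $s$ divides
every jump.

ii) $\Gamma$ contains $SL(T)$ if and only if $s=1$. In particular this
holds if the greatest common divisor of the jumps is $1$.

iii) If $1$ is a jump, or if $h=0$ and $s=1$, then $\Gamma=GL(T)$.
\end{thm}

Thus the representation is surjective as soon as $u_h$ is a regular
parameter which does not divide $u_{h+1}$. This contains Strauch's
theorem. It also shows that, for $d\ge2$, the surjectivity holds
already on the two-dimensional subscheme $u_{h+2}=\cdots=u_{n-1}=0$ of
the stratum.

The next two theorems allow both $A$ and the divisor to be singular.

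\begin{thm}\label{parahoric}
Let $q\ge7$. Suppose that $\ord_\fq(u)=1$ and $r(\fq)=1$ for every
prime divisor $\fq$ of $u$. Then $\Gamma$ is the full inverse image of
a parabolic subgroup of $GL(\bar T)$, whose number of blocks is at most
the number of prime divisors of $u$. In particular, $\Gamma=GL(T)$ if
$uA$ is a prime ideal.
\end{thm}

\begin{thm}\label{bound}
Suppose only that $1$ is a jump. Let $\mu$ be the multiplicity of the
local ring $A/uA$, and let $k$ be an integer with $q^k>4\mu$. Then
$$[\fo^\times:\det\Gamma]\le\mu\qquad\mbox{and}\qquad
\Gamma\supset SL(T)(50k).$$
Hence $\Gamma$ is open in $GL(T)$, of index at most
$\mu\,q^{50k(d^2-1)}$.
\end{thm}

After normalization, Theorem \ref{bound} applies to every closed
integral subscheme of $\Spec(R_0)$ of generic height $h$ which contains
a point of height $h+1$. The level $50k$ depends only on $q$ and $\mu$.

\medskip

The method also works in higher dimension. Let $G$ be a $p$-divisible
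group in characteristic $p$. Its Hasse invariant $u$ is the determinant
of the map induced by the Verschiebung $\Ver:G^{(p)}\to G$ on Lie
algebras. The $a$-number $a(\fq)$ is the corank of this map at $\fq$.

\begin{thm}\label{higher}
Let $A$ be regular of odd characteristic $p$. Let $G$ be a
$p$-divisible group over $A$ whose special fibre is connected and whose
generic fibre is ordinary of \'etale rank $d\ge1$. Suppose that

a) $A/uA$ is normal,

b) the local-local part of $G$ at the prime $uA$ has height $2$,

c) $a(\fq)<{\rm codim}(\fq)$ for all primes $\fq$ of codimension at
least $2$.

\noindent Then the Galois group of $K$ acts on $T_pG(K^a)$ through all
of $GL_d(\bbZ_p)$.
\end{thm}

\begin{cor}\label{curves}
Let $p$ be odd, and consider a smooth projective connected curve over
$\bbF$ of genus $g\ge2$ and $p$-rank zero. Over its universal
deformation ring in characteristic $p$, the monodromy group of the
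$p$-adic Tate module of the Jacobian is $GL_g(\bbZ_p)$.
\end{cor}

For the monodromy over the whole moduli space of curves and its
$p$-rank strata see Ekedahl \cite{E} and Achter--Pries \cite{AP}. The
corollary is the local statement. The family has only $3g-3$
parameters, whereas the universal deformation of its $p$-divisible
group has $g^2$.

\medskip

Section 8 shows that dimension two is minimal, that the condition on
the greatest common divisor cannot be dropped, that Theorem
\ref{parahoric} fails for $q=5$, and that the level in Theorem
\ref{bound} must grow like $\log\mu$. The constant $50$ is not
optimized. We do not prove a bound in the case where $\mu>1$ and the
jumps are coprime but all different from $1$.

\section{Torsion points and inertia groups}

Let $A^a$ be the integral closure of $A$ in $K^a$. For $v=(x_m)\in T$
put $y_m=y_m(v)=x_m^{q^{hm}}\in A^a$. Let $f^{(m)}$ be obtained by
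raising the coefficients of $f$ to the power $q^{hm}$. Then $y_0=0$ and
$f^{(m)}(y_{m+1})=y_m$. Call $v$ primitive if $v\notin\vpi T$.
Weierstrass preparation, applied to $f(Y)/Y$ and to $f^{(m)}(Y)-y_m$,
gives for $m\ge1$
\begin{equation}\label{product}
\prod_{v\in T/\vpi^mT\ {\rm primitive}} y_m(v)=u\cdot{\rm unit}.
\end{equation}

Since $f$ is a homomorphism of formal groups, $f'(Y)$ is $u$ times a
unit of $A[[Y]]$. Hence the kernel of $f\circ\cdots\circ f^{(m-1)}$,
whose points are the $y_m(v)$, is \'etale over $A[1/u]$. It follows
that $[K(y_m):K]$ is the size of the $\Gamma$-orbit of $v$ modulo
$\vpi^m$. As $A$ is normal, it also follows that $\Gamma$ is the image
of $\pi_1(\Spec\,A[1/u])$. So if $A\to A_1$ is a local homomorphism to
a ring of the same kind which does not kill $u$, the monodromy group of
$X_{A_1}$ is a subgroup of $\Gamma$.

\begin{lemma}\label{dvr}
Let $A$ be a discrete valuation ring with normalized valuation $\nu$,
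and put $e=\nu(u)$.

i) If $e=1$, then $\Gamma$ is transitive on the primitive vectors, and
$\bar\Gamma$ is cyclic of order $q^d-1$.

ii) If $d=1$, then $[\fo^\times:\Gamma]\le e$.

iii) If $k\ge1$, $(q-1)q^{k-1}\ge e$ and $v$ is primitive, then
$\Gamma v$ fills at least the fraction $1/e$ of $v+\vpi^kT$, with
respect to Haar measure.
\end{lemma}

{\it Proof.} For primitive $v$ the number
$e_m=[K(y_m):K]\,\nu(y_m)$ is the valuation of the norm of $y_m$, hence
a positive integer. By (\ref{product}) these integers add up to $e$
when $v$ runs through the orbits modulo $\vpi^m$. So there are at most
$e$ orbits. This gives ii) and the transitivity in i). If $e=1$, then
$K(y_1)/K$ has degree $q^d-1$, which is prime to $p$. It is therefore
cyclic and contains all conjugates of $y_1$. This proves i).

The $(q-1)q^{k-1}$ multiples of $v$ by units modulo $\vpi^k$ contribute
factors of equal valuation to (\ref{product}). Under the assumption of
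iii) we thus have $\nu(y_k)\le1$. If $\nu(y_m)\le1$, the Newton polygon
of $f^{(m)}(Y)-y_m$ is a single segment up to degree $q^d$, so that
$\nu(y_{m+1})=q^{-d}\nu(y_m)$. For $m\ge k$ we obtain
$$[K(y_m):K(y_k)]=\frac{e_m}{e_k}\,q^{d(m-k)}\ge\frac1e\,q^{d(m-k)}.$$
The left side counts the classes modulo $\vpi^m$ in $v+\vpi^kT$ which
meet the closed set $\Gamma v$. \hfill $\Box$

\medskip

Let $\fQ$ be a prime of $A^a$ above a prime $\fq\ni u$ of $A$. Denote
by $I_\fQ\subset\Gamma$ the image of its inertia group, and put
$$T_\fQ=\{(x_m)\in T : x_m\in\fQ\mbox{ for all }m\}.$$

\begin{lemma}\label{inertia}
Suppose that $A_\fq$ is regular.

i) $T_\fQ$ is a direct summand of $T$ of rank $r(\fq)$, and $I_\fQ$
acts trivially on $T/T_\fQ$.

ii) If $u$ is a regular parameter of $A_\fq$, then $I_\fQ$ is
transitive on the primitive vectors of $T_\fQ$.

iii) If $\fq$ has codimension one and $r(\fq)=1$, then
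$[\fo^\times:\det I_\fQ]\le\ord_\fq(u)$.
\end{lemma}

{\it Proof.} $T_\fQ$ is the kernel of the reduction map from $T$ to the
Tate module of the geometric fibre at $\fQ$. The target is torsion free
and inertia acts trivially on it. This gives i) except for the rank.

Choose a complete regular local ring $A'$, flat over $A_\fq$, with
maximal ideal $\fq A'$ and algebraically closed residue field. Let $K'$
be its field of fractions. Embed $K^a$ into $K'^a$ so that the maximal
ideal of $A'^a$ contracts to $\fQ$. The Galois group of $K'$ then acts
on $T$ through $I_\fQ$. The connected part of $X[\vpi^\infty]_{A'}$
belongs to the formal module $X'$ obtained by applying $A\to A'$ to the
coefficients of $X$. This module has generic height $h$, special height
$h(\fq)$, Hasse invariant $u$ and Tate module $T_\fQ$. So the rank is
$r(\fq)$, and iii) follows from Lemma \ref{dvr} ii). For ii), extend
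$u$ to a regular system of parameters of $A'$, divide by the other
parameters, and apply Lemma \ref{dvr} i). \hfill $\Box$

\begin{lemma}\label{vanishing}
Every $v\in T$ lies in $T_\fQ$ for some $\fQ$ above a prime divisor of
$u$.
\end{lemma}

{\it Proof.} We may take $v=(x_m)$ primitive. The primes of $A^a$ above
the finitely many prime divisors of $u$ form a profinite set. Those
which contain $x_m$ form a closed subset, which decreases with $m$. It
suffices to see that this subset is not empty. The element $x_m$ is a
non-zero non-unit of $A[x_m]$, so it lies in a prime of codimension
one. By going down, the contraction of this prime to $A$ has
codimension one, and by (\ref{product}) it contains $u$.
\hfill $\Box$

\medskip

We now fix some notation which makes sense for any closed subgroup
$\Gamma\subset GL(T)$. For a line $\ell\subset V$ put
$$\Gamma_\ell=\{\gamma\in\Gamma:(\gamma-1)V\subset\ell\},\qquad
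\fn_\ell={\rm Hom}(V/\ell,\ell)\subset\End(V),$$
and $N_\ell=\{Y\in\fn_\ell:1+Y\in\Gamma\}$. Conjugation by
$\gamma\in\Gamma_\ell$ multiplies $\fn_\ell$ by $\det\gamma$. So the
additive group $N_\ell$ is stable under $\det\Gamma_\ell$. For an
idempotent $P$ of rank one we define the homologies
$$\delta_P(a)=1+(a-1)P .$$
An element $\gamma_0\in\Gamma_\ell$ with determinant $a_0\neq1$ is of
the form $\delta_P(a_0)$, where $P$ has image $\ell$. Every
$\gamma\in\Gamma_\ell$ can then be written, with $a=\det\gamma$ and
$Y\in\fn_\ell$, as
\begin{equation}\label{affine}
\gamma=(1+Y)\delta_P(a)=\delta_P(a)+Y,\quad\mbox{and}\quad
\gamma_0\gamma\gamma_0^{-1}\gamma^{-1}=1+(a_0-1)Y .
\end{equation}

\begin{lemma}\label{homology}
Let $q>2$ and $\det\Gamma_\ell=\fo^\times$. Then $N_\ell$ is an
$\fo$-module. The set $\cP_\ell$ of idempotents $P$ with image $\ell$
and $\delta_P(\fo^\times)\subset\Gamma$ is a coset of $N_\ell$ in
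$\End(T)$.
\end{lemma}

{\it Proof.} The first claim holds because $\fo^\times$ generates $\fo$
additively. Choose $\gamma_0$ such that $a_0-1$ is a unit. Then
$P\in\End(T)$, and (\ref{affine}) shows that $Y\in N_\ell$ for every
$\gamma$. Hence $P\in\cP_\ell$. The other idempotents with image $\ell$
are the $P+Y$ with $Y\in\fn_\ell$, and
$\delta_{P+Y}(a)=(1+(a-1)Y)\delta_P(a)$. \hfill $\Box$

\medskip

For a closed subgroup $H\subset GL(T)$ and $m\ge1$ let
$L_m(H)\subset\fgl_d=\End(\bar T)$ be the image of $H(m)$ under
$1+\vpi^mY\mapsto\bar Y$. It is an additive group stable under
conjugation by $\bar H$. If $L_m(H)=\fgl_d$ for all $m\ge m_0$, then
$H\supset GL(T)(m_0)$ by successive approximation. The same holds with
$\fsl_d$ for subgroups of $SL(T)$. The idempotents of rank one are
conjugate and span $\fgl_d$, so Lemma \ref{homology} has the following
consequence.

\begin{lemma}\label{lift}
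If $q>2$, $\bar\Gamma=GL(\bar T)$ and $\det\Gamma_\ell=\fo^\times$ for
some $\ell$, then $\Gamma=GL(T)$. \hfill $\Box$
\end{lemma}

\section{Proof of the surjectivity}

Let $A$ be regular and $uA$ prime. Fix $\fQ$ above $uA$ and put
$I=I_\fQ$. We shall use four known results.

\medskip

(P) $\Gamma$ is topologically generated by the conjugates of $I$
(purity of the branch locus, \cite{SGA}, X 3.1).

(A) If $u\notin\fm^2$ and the order of $\bar I$ is prime to $p$, then
$\bar\Gamma=\bar I$, and this group is cyclic (Abhyankar's lemma,
\cite{SGA}, XIII 5.3).

(K) A subgroup of $GL_d(\bbF_q)$ which contains an element of order
$q^d-1$ has a normal subgroup $GL_{d/s}(\bbF_{q^s})$, for some subfield
$\bbF_{q^s}$ of $M_d(\bbF_q)$ (Kantor \cite{Ka}).

(D) The field generated by the $\vpi^m$-torsion of the universal
deformation over $R_0$ contains the $m$-th Lubin--Tate extension, and
$GL_n(\fo/\vpi^m)$ acts on the latter through the determinant
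(\cite{St2}).

\medskip

{\bf Proof of Theorem \ref{regular} i).} As $u\notin\fm^2$, the ring
$A$ has a quotient which is a discrete valuation ring with uniformizer
$u$. Its monodromy group $C\subset\Gamma$ is described by Lemma
\ref{dvr} i). Put $W=T_\fQ/\vpi T_\fQ$ and $r=\dim W$. By Lemma
\ref{inertia}, $\bar I$ is transitive on $W-\{0\}$ and trivial on
$\bar T/W$.

If the order of $\bar I$ is prime to $p$, then $\bar\Gamma$ commutes
with $\bar C$ by (A). Hence $\bar\Gamma=\bar C=\bbF_{q^d}^\times$, and
we take $s=d$. This happens in particular if $r=d$. For then the
Weierstrass polynomial of $f(Y)/Y$ is an Eisenstein polynomial at $uA$
of degree prime to $p$.

Now let $p$ divide $t=|\bar I|$. Then $r<d$, and $p(q^r-1)$ divides
$t$. Let $G_s=GL_{d/s}(\bbF_{q^s})$ be the normal subgroup of
$\bar\Gamma$ given by (K). The group $\bar\Gamma$ normalizes the
commutant $\bbF_{q^s}$ of $G_s$, so it acts semilinearly.

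Suppose that $\bar I\cap G_s\ne1$. The spaces $(\gamma-1)\bar T$ for
$\gamma\in\bar I\cap G_s$ span a non-zero $\bar I$-stable
$\bbF_{q^s}$-subspace of $W$, which must be $W$. Thus $\bar I$ acts
trivially on the non-zero $\bbF_{q^s}$-space $\bar T/W$. It is
therefore linear, and $\bar\Gamma=G_s$ by (P).

Suppose that $\bar I\cap G_s=1$. Then $\bar I$ embeds into
$\Gal(\bbF_{q^s}/\bbF_q)$. By Galois descent, the fixed space of a
generator $\gamma$ has dimension $d/t$ over $\bbF_q$. Hence
$$p(q^r-1)-1\le t-1\le d-d/t={\rm rk}(\gamma-1)\le r .$$
This forces $q=t=d=2$. Then $6$ divides $|\bar\Gamma|$, so
$\bar\Gamma=GL_2(\bbF_2)$ and the assertion holds with $s=1$.

It remains to show that $s$ divides $r(\fq)$ for all $\fq\ni u$. We may
assume $s>1$, so that $\bar I\ne1$ by (P). Choose $\fQ'\supset\fQ$
above $\fq$. Then $I_{\fQ'}\supset I$. The spaces $(\gamma-1)\bar T$
for $\gamma\in I_{\fQ'}$ span a non-zero $I_{\fQ'}$-stable
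$\bbF_{q^s}$-subspace of $T_{\fQ'}/\vpi T_{\fQ'}$. By Lemma
\ref{inertia} ii) it is the whole space. \hfill $\Box$

\bigskip

{\bf Proof of Theorem \ref{regular} ii) and iii).} If $\Gamma$ contains
$SL(T)$, then clearly $s=1$. If $1$ is a jump, then $r=s=1$, and
$\det I=\fo^\times$ by Lemma \ref{inertia} iii). If $h=0$, then
$\det C=\fo^\times$ by (D), because the Lubin--Tate polynomials remain
Eisenstein when $\vpi$ is a uniformizer. So it suffices to prove that
$s=1$ implies $\Gamma\supset SL(T)$. We may assume $d\ge2$. Put
$\Gamma'=\Gamma\cap SL(T)$. Taking commutators, we find for
$g\in\bar\Gamma=GL(\bar T)$ and $Y\in L_1(\Gamma)$ that
\begin{equation}\label{comm}
gYg^{-1}-Y\in L_1(\Gamma'),\qquad
[Y,L_m(\Gamma')]\subset L_{m+1}(\Gamma').
\end{equation}

{\it The case $d\ge3$.} The group $C$ is transitive on primitive
vectors, and $\bar C$ is simply transitive on $\bar T-\{0\}$. Hence
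$L_1(C)v=\bar T$ for $v\ne0$, and $L=L_1(\Gamma)$ contains non-scalar
matrices. The upper unitriangular group is a $p$-group, so some
non-scalar $Y\in L$ is fixed by it modulo scalars. For an upper
elementary matrix $g$, the scalar $gYg^{-1}-Y$ has rank at most $2<d$
and so vanishes. Thus $Y=a+bE_{1d}$ with $b\ne0$. Conjugating by
$1+E_{21}$ and subtracting $Y$, we get $bE_{2d}\in L$. The conjugates
of this matrix generate $\fsl_d$ additively, so $L\supset\fsl_d$. Now
(\ref{comm}) gives $L_m(\Gamma')=\fsl_d$ for all $m\ge1$. Moreover,
$\Gamma'$ maps onto the commutator group $SL_d(\bbF_q)$ of
$\bar\Gamma$. Hence $\Gamma'=SL(T)$.

\medskip

{\it The case $d=2$.} Here $s=1$ implies $r=1$, by the proof of i). If
$q>2$ we apply Lemma \ref{lift}. Let $q=2$. We first show that
\begin{equation}\label{det}
\det\Gamma(1)=\fo^\times .
\end{equation}
For $h=0$ this holds because $\det C=\fo^\times$ is a pro-$2$-group and
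$[C:C(1)]=3$. For $h\ge1$ we work over the field $K'$ attached to $uA$
in the proof of Lemma \ref{inertia}. It has uniformizer $u$. Let $E$ be
the field cut out by $\bar T$. It has degree at most $2$ and is
generated by a root $y$ of $f$. Its different divides
$f'(y)=u\cdot{\rm unit}$, so it has exponent at most $2$.

Let $(x_m)$ generate $T_\fQ$. The field $E_m=K'(y_m)$ has Galois group
$\Delta=(\fo/\vpi^m)^\times$ and uniformizer $y_m$. For $m\ge2$ and
$\gamma\in\Delta$, the point $\gamma x_m-_Xx_m$ is an $\fo$-multiple of
$x_{m-1}$. Therefore
$$\nu(\gamma x_m-x_m)\ge\nu(x_{m-1})=2^{h+1}\nu(x_m)\ge4\nu(x_m).$$
Raising to the power $2^{hm}$ we get
$\nu(\gamma y_m-y_m)\ge4\nu(y_m)$. So the ramification groups satisfy
$\Delta=\Delta_3=\Delta^3$. By Herbrand's theorem the different of
every quadratic subextension of $E_m$ has exponent at least $4$. Hence
$E\cap E_m=K'$ for all $m$, which proves (\ref{det}).

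Next we show that $L=L_1(\Gamma)$ equals $\fgl_2$. Under
$\bar C=\bbF_4^\times$ we have $\fgl_2=\bbF_4\oplus\bbF_4\sigma$, where
$\sigma$ is the Frobenius of $\bbF_4$. The first summand is a trivial
representation, and the second is irreducible and consists of matrices
of trace zero. The group $L$ decomposes accordingly. By (\ref{det}) it
contains an element of $\bbF_4$ of trace one. It also contains the
conjugate, hence all of $\bbF_4$. Suppose that $L=\bbF_4$. Then
$\Gamma/\Gamma(2)$ has order $24$ and has an abelian normal subgroup of
order $12$. So it has a quotient of order $8$. A proper subgroup of a
$2$-group lies in a proper normal subgroup, so $I$ maps onto this
quotient by (P). But $L_1(I)\subset\bbF_4$ consists of matrices of rank
at most one and is therefore zero. As $|\bar I|\le2$, this is a
contradiction.

Since $L=\fgl_2$, the relations (\ref{comm}) give
$L_m(\Gamma')=\fsl_2$ for all $m\ge1$. Together with (\ref{det}) and
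$\bar\Gamma=GL(\bar T)$ this shows that $\Gamma=GL(T)$. \hfill $\Box$

\section{Proof of the parahoric property}

\begin{prop}\label{iwahori}
Let $q\ge7$. Let $\Gamma\subset GL(T)$ be a closed subgroup with
$\det\Gamma_\ell=\fo^\times$ for every line $\ell\subset V$. Then
$\Gamma$ contains an Iwahori subgroup of $GL(V)$.
\end{prop}

{\it Proof.} Let $\cP$ be the union of the sets $\cP_\ell$ of Lemma
\ref{homology}. We claim that
\begin{equation}\label{PQ}
PQ(1-P)\in N_\ell\qquad\mbox{for all }P\in\cP_\ell,\ Q\in\cP .
\end{equation}
Put $c={\rm tr}(PQ)\in\fo$, so that $PQP=cP$. Choose $x\in\fo$ such
that $x$, $b=1+x$ and $1+xc$ are units. Then choose $y\in\fo$ such that
$$y,\qquad a=1+y,\qquad z=1+y(1+xc),\qquad z+x,\qquad z+b$$
are units. This excludes at most three residues for $x$ and at most
five for $y$. Consider the element
$$g=\delta_Q(1+x/z)^{-1}\,\delta_P(a)\,\delta_Q(b)\in\Gamma .$$
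We have $\delta_P(a)\delta_Q(b)P=zP+xQP$, and hence $gP=zP$. With
$t=x/(z+x)$ we compute
\begin{align*}
Pg&=P(1-tQ)(1+yP)(1+xQ)\\
&=(a-tyc)P+\bigl(x(a-tyc)-tb\bigr)PQ\\
&=(a-tyc)P+ty(z+b)\,PQ .
\end{align*}
Both $P$ and $g^{-1}Pg=z^{-1}Pg$ lie in $\cP_\ell$. Their difference
$z^{-1}Pg(1-P)$ lies in $N_\ell$, and it is a unit times $PQ(1-P)$.
This proves (\ref{PQ}).

Suppose that $P_1,\ldots,P_j\in\cP$ are pairwise orthogonal and $j<d$.
Choose a line $\ell$ in their common kernel, and $Q\in\cP_\ell$. By
(\ref{PQ}) we have $QP_i=QP_i(1-Q)\in N_\ell$. So $Q-\sum_iQP_i$ lies
in $\cP_\ell$, and it is orthogonal to all $P_i$. By induction there is
a basis $e_1,\ldots,e_d$ of $V$ whose matrix units $E_{ii}$ all lie in
$\cP$. In particular $\Gamma$ contains the diagonal group
$(\fo^\times)^d$.

For $i\ne j$ let $\fa_{ij}=\{t\in F:1+tE_{ij}\in\Gamma\}$. This is a
bounded $\fo$-module. Since $N_{Fe_i}$ is stable under the diagonal
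group, it equals $\bigoplus_{j\ne i}\fa_{ij}E_{ij}$. By (\ref{PQ}) the
$(i,j)$-entry of every $Q\in\cP$ lies in $\fa_{ij}$.

Given $t\in F^\times$, choose $Q=(te_i+e_j)\otimes\lambda\in\cP$, where
$\lambda$ is a linear form. Then
$$t\lambda(e_i)+\lambda(e_j)=1,\qquad t\lambda(e_j)\in\fa_{ij},\qquad
\lambda(e_i)\in\fa_{ji}.$$
One of the two summands has absolute value at least $1$. Hence
$t\in\fa_{ij}$ or $t^{-1}\in\fa_{ji}$. As $t$ is arbitrary, it follows
that $\fa_{ij}=\vpi^{m_{ij}}\fo$ with integers satisfying
$m_{ij}+m_{ji}\le1$.

Put $m_{ii}=0$. Then $m_{il}\le m_{ij}+m_{jl}$ for all $i,j,l$. For
$i\neq l$ this follows from commutators, and for $i=l$ from the
integrality of traces in $\Gamma$. Rescale the basis so that $m_{1j}=0$
for all $j$. Then $m_{ij}\ge m_{1j}-m_{1i}=0$, so $m_{ij}\in\{0,1\}$.
The relation $m_{ij}=0$ is transitive and total. After reordering the
basis we have $m_{ij}=0$ for $i<j$, and $\Gamma$ contains the standard
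Iwahori subgroup. \hfill $\Box$

\bigskip

{\bf Proof of Theorem \ref{parahoric}.} By Lemma \ref{vanishing}, every
line $\ell$ is spanned by some $T_\fQ$ with $\fQ$ above a prime divisor
of $u$. By Lemma \ref{inertia} we have $I_\fQ\subset\Gamma_\ell$ and
$\det I_\fQ=\fo^\times$. So $\Gamma$ contains an Iwahori subgroup. This
subgroup stabilizes $T$, so it is the inverse image of a Borel subgroup
of $GL(\bar T)$. Therefore $\Gamma$ is the inverse image of a parabolic
subgroup. The number of blocks equals the number of $\Gamma$-orbits of
lines. Primes $\fQ$ above the same prime of $A$ are conjugate, so they
give lines in the same orbit. \hfill $\Box$

\section{Proof of the bound}

\begin{prop}\label{effective}
Let $\Gamma\subset GL(T)$ be a closed subgroup, and let $\mu,k$ be
positive integers with $q^k>4\mu$. Suppose that

a) for every primitive $v$, the orbit $\Gamma v$ fills at least the
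fraction $1/\mu$ of $v+\vpi^kT$,

b) there is a line $\ell$ such that $U=\det\Gamma_\ell$ has index at
most $\mu$ in $\fo^\times$.

\noindent Then $\Gamma\supset SL(T)(50k)$.
\end{prop}

{\it Proof.} We may assume $d\ge2$. Normalize $|\vpi|=q^{-1}$ and
${\rm vol}(\fo)=1$. Let $\|\cdot\|$ denote the norms defined by $T$ on
$V$ and $\End(V)$. For a polynomial $\psi$ on $V$ put
$\|\psi\|=\max_T|\psi|$. With $\vep=q^{-k}$ we have
$$\alpha:={\rm vol}(U)\ge1/(2\mu)>2\vep .$$
We shall show that integral combinations of the conjugates of a matrix
with image $\ell$ fill a large lattice in $\fsl(T)$.

\medskip

{\it Step 1. Let $\psi\ne0$ be homogeneous of degree $j\in\{1,2\}$, and
let $v$ be primitive. The set of $g\in\Gamma$ with
$|\psi(gv)|\le\vep^{2j}\|\psi\|$ has Haar probability less than $1/2$.}

Choose a primitive $z$ with $|\psi(z)|=\|\psi\|$. For $w\in T$ we can
write $\psi(w+tz)=\psi(z)\prod_{i=1}^j(t-t_i)$, with $t_i$ algebraic
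over $F$. The inequality $|\psi(w+tz)|\le\vep^{2j}\|\psi\|$ requires
$|t-t_i|\le\vep^2$ for some $i$. So it holds on at most the fraction
$2\vep$ of each coset of $\vpi^kT$. By a), $\Gamma v$ fills at least
$1/\mu$ of each coset which it meets. By uniqueness of the invariant
measure, $gv$ is uniformly distributed on $\Gamma v$. So the
probability is at most $2\vep\mu<1/2$.

\medskip

{\it Step 2. The additive group $B$ generated by $U$ contains
$\vpi^{2k}\fo$. There are $a_0,b_1,\ldots,b_4\in U$ with
$|a_0\pm1|>\vep$ and $b_1+b_2=b_3+b_4$, such that
$c=b_1^{-1}+b_2^{-1}-b_3^{-1}-b_4^{-1}$ satisfies $|c|>\vep^6$.}

The group $B$ is an open subring of index at most $1/\alpha$. Let
$\chi$ be a non-trivial character of $\fo/B$, of conductor $\vpi^j\fo$.
Among the characters $x\mapsto\chi(ax)$ of $\fo/B$ with $a\in U$, at
least $\alpha q^j$ are distinct. Hence $q^j\le\alpha^{-2}<q^{2k}$,
which proves the first claim. The element $a_0$ exists because
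$\alpha>2\vep$.

The triples $(b_1,b_2,b_3)\in U^3$ with $b_4=b_1+b_2-b_3\in U$ form a
set of volume $\int_\fo(1_U*1_U)^2$. This is at least $\alpha^4$ by the
Cauchy--Schwarz inequality. For such a triple we have
$$|c|=|b_1+b_2|\,|b_1-b_3|\,|b_2-b_3| .$$
The triples in $U^3$ for which one of these factors is at most $\vep^2$
have volume at most $3\vep^2\alpha^2<\alpha^4$. So a suitable triple
exists.

\medskip

Choose $\gamma_0=\delta_P(a_0)\in\Gamma_\ell$, and note that
$\|P\|<\vep^{-1}$. Put $\pi(Y)=PY(1-P)$. Let $J$ be the set of
operators $\sum n_g\Ad(g)$ on $\End(V)$, where the sum is finite,
$g\in\Gamma$, $n_g\in\bbZ$ and $\sum n_g=0$. Put
$J_0=\{\theta\in J:\fo\theta\subset J\}$. This $\fo$-module is stable
under composition with $\Ad(\Gamma)$ on both sides.

\medskip

{\it Step 3. We have $\vpi^{12k}\pi\in J_0$.}

Let $\fb=\{Y:Y\ell\subset\ell\}$. An element of $\Gamma_\ell$ with
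determinant $a$ acts on $\fn_\ell$, $\fb/\fn_\ell$ and $\End(V)/\fb$ by
the scalars $a$, $1$ and $a^{-1}$. Choose $\gamma_i\in\Gamma_\ell$ with
determinant $b_i^{-1}$, and put
$$\theta=(\Ad\,\gamma_0-1)
(\Ad\,\gamma_1+\Ad\,\gamma_2-\Ad\,\gamma_3-\Ad\,\gamma_4)\in J .$$
The right factor maps $\End(V)$ into $\fb$, and the left factor maps
$\fb$ into $\fn_\ell$. Hence $\Ad(\gamma)\theta=\det(\gamma)\theta$ for
$\gamma\in\Gamma_\ell$. It follows that $B\theta\subset J$, and so
$\vpi^{2k}\theta\in J_0$. On the other hand
$$(\Ad\,\gamma_0-1)(\Ad\,\gamma_0-a_0^{-1})=(a_0-1)(a_0-a_0^{-1})\pi,
\qquad\theta\pi=(a_0-1)c\,\pi .$$
Therefore $J_0$ contains $\vpi^{2k}(a_0-1)^3(a_0+1)c\,\pi$. This scalar
divides $\vpi^{12k}$.

\medskip

{\it Step 4. If $Y$ has image $\ell$ and $\|Y\|=1$, then
$J_0Y\supset\vpi^{20k}\fsl(T)$.}

Let $v$ be a primitive vector in $\ell$. Write $P=v\otimes\lambda$ and
$Y=v\otimes\rho$, with linear forms satisfying $\|\lambda\|\ge1$ and
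$\|\rho\|=1$. For $z\in\ker\lambda$ and $g\in\Gamma$ we have
$$\pi(gYg^{-1})z=\lambda(gv)\,\rho(g^{-1}z)\,v .$$
If $z\neq0$, Step 1 provides a $g$ for which both
$|\lambda(gv)|>\vep^2$ and $|\rho(g^{-1}z)|>\vep^2\|z\|$. Let
$N\subset\fn_\ell$ be the $\fo$-module generated by all
$\pi(gYg^{-1})$. We have shown that $Nz\subset\fo v$ implies
$z\in\vpi^{-4k}T$. By duality of lattices,
$N\supset\vpi^{4k}\fn^\circ$, where $\fn^\circ=\fn_\ell\cap\End(T)$.
Step 3 now gives
$$J_0Y\supset\vpi^{16k}\Sigma,\qquad
\Sigma=\sum_{g\in\Gamma}g\,\fn^\circ g^{-1}.$$

The trace pairing identifies the dual of $\fsl(V)$ with $\End(V)/F$,
and the dual lattice of $\fsl(T)$ with the image of $\End(T)$. Let
$Z\in\End(V)$ pair integrally with $\Sigma$. This means that
$Zw\wedge w\in\Lambda^2T$ for all $w\in\Gamma v$. The coordinates of
$Zw\wedge w$ are quadratic forms in $w$. By Step 1 we get
$Zw\wedge w\in\vpi^{-4k}\Lambda^2T$ for all $w\in T$. Take for $w$ the
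vectors $e_i$ and $e_i+e_j$, where $(e_i)$ is a basis of $T$. We find
that the off-diagonal entries of $Z$ and the differences of its
diagonal entries lie in $\vpi^{-4k}\fo$. So $Z\in F+\vpi^{-4k}\End(T)$,
and by duality $\Sigma\supset\vpi^{4k}\fsl(T)$.

\medskip

{\it Step 5. For every $i\ge1$ there is $\gamma\in\Gamma_\ell$ with
$\|\gamma-1\|=q^{-j}$ and $i\le j\le i+3k$.}

Since $\mu<q^k$, there is $a\in U$ such that $a-1$ lies in
$\vpi^{i+k}\fo$ but not in $\vpi^{i+2k}\fo$. Choose
$\gamma=1+(a-1)P+Y\in\Gamma_\ell$ as in (\ref{affine}). If
$\|Y\|\le q^{-i}$, then $|a-1|\le\|\gamma-1\|\le q^{-i}$ and we are
done. Otherwise we use that $N_\ell$ contains
$\vpi^{2k}\fo\,(a_0-1)Y$, by (\ref{affine}) and Step 2. This module
contains an element of norm $q^{-i-3k}$.

\medskip

Now let $m\ge50k$. Step 5 gives $\gamma=1+\vpi^jY\in\Gamma_\ell$ with
$\|Y\|=1$ and $m-23k\le j\le m-20k$. Since $2j>m$, the map
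$g\mapsto g-1$ is a homomorphism from $\Gamma(j)$ to
$\End(T)/\vpi^{m+1}$, compatible with conjugation. So for
$\theta=\sum n_g\Ad(g)\in J$, the product
$\prod_g g\gamma^{n_g}g^{-1}$ is congruent to $1+\vpi^j\theta Y$ modulo
$\vpi^{m+1}$. It has determinant one because $\sum n_g=0$. By Step 4 we
get $L_m(\Gamma\cap SL(T))=\fsl_d$. This holds for all $m\ge50k$, and
the proposition follows. \hfill $\Box$

\bigskip

{\bf Proof of Theorem \ref{bound}.} We write $e(\,\cdot\,)$ for
multiplicities, and use the additivity and associativity formulas of
\cite{N}, (23.5) and (24.7). Since the height does not decrease under
specialization, the jump $1$ occurs at a prime divisor of $u$. The
formula $\mu=\sum_\fq\ord_\fq(u)\,e(A/\fq)$ shows that $u$ has order at
most $\mu$ there. Lemma \ref{inertia} iii) gives condition b) of the
proposition, and with it the bound for $\det\Gamma$.

Choose a sequence $\underline t$ in $\fm$ which is a system of
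parameters of $A/uA$ and generates a reduction of its maximal ideal.
Then
$$\mu=e(\underline t;A/uA)=e(u,\underline t;A)
=\sum_\fp e(\underline t;A_\fp)\,e(u;A/\fp),$$
where $\fp$ runs through the minimal primes of $(\underline t)$. For
any such $\fp$, the normalization of $A/\fp$ is a discrete valuation
ring in which $u$ has valuation $e(u;A/\fp)\le\mu$. As
$(q-1)q^{k-1}>\mu$, its monodromy group satisfies condition a) by Lemma
\ref{dvr} iii). Hence so does $\Gamma$. \hfill $\Box$

\section{Groups of higher dimension}

We need two more known results. The locus where the \'etale rank of a
$p$-divisible group over an integral noetherian $\bbF_p$-scheme drops
is empty or of pure codimension one (\cite{Z}, Prop. 5). For odd $p$
and $d\ge2$, an irreducible subgroup of $SL_d(\bbF_p)$ generated by
transvections is $SL_d(\bbF_p)$ or a full symplectic group
(McLaughlin \cite{M}).

\bigskip

{\bf Proof of Theorem \ref{higher}.} Put $T=T_pG(K^a)$, and let
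$\Gamma$ be the Galois image. We identify $T/p^mT$ with the group of
$K^a$-valued points of $\ker(\Ver^m)$. This group scheme is finite flat
over $A$ and \'etale over $A[1/u]$. Hence (P) and (A) apply. Put
$H=\ker(\Ver)$. As before, $T_\fQ$ denotes the kernel of reduction at
$\fQ$.

Fix $\fQ$ above the prime $uA$, and put $I=I_\fQ$ and
$W=T_\fQ/pT_\fQ$. Take $A'$ as in the proof of Lemma \ref{inertia}. By
b), the connected part of $G_{A'}$ modulo its multiplicative part is a
one-dimensional formal group of height $2$. It has Tate module $T_\fQ$
and, up to a unit, Hasse invariant $u$. So $W$ is a line, $I$ is
trivial on $T/T_\fQ$, and $\det I=\bbZ_p^\times$. By Lemma \ref{lift}
it suffices to prove $\bar\Gamma=GL(\bar T)$, and we may assume
$d\ge2$. Choose $\tau\in\bar I$ whose determinant generates
$\bbF_p^\times$. By (P) and (\ref{affine}), the conjugates of the
homology $\tau$ generate $\bar\Gamma$.

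\medskip

{\it $\bar T$ has no invariant vector $x\neq0$.} Such a vector is a
point of $H(K)=H(A)$. It vanishes at the closed point, because the
special fibre is connected. Let $\fq$ be a generic point of its
vanishing locus. At $\fq$ the zero section of $H$ is defined by
$a(\fq)$ equations, so $1\le{\rm codim}(\fq)\le a(\fq)$. By c) we get
$\fq=uA$. Thus $x\in W$. But $\tau$ acts non-trivially on $W$.

\medskip

{\it $\bar T$ has no invariant linear form $\chi\neq0$.} We view $\chi$
as an element of $\mathcal O(H)\otimes K$ with $\chi^p=\chi$. It is
integral over $A[1/u]$, where $H$ is \'etale. It vanishes on
$W=(\tau-1)\bar T$, so it comes from the \'etale quotient of $H_{A'}$
and is integral at $uA$ too. Hence it lies in the free $A$-module
$\mathcal O(H)$. This ring is local and $\chi$ vanishes at the origin,
so $\chi=0$.

\medskip

The element $\tau$ acts trivially on all composition factors of
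$\bar T$ but one, and hence so does $\bar\Gamma$. As there is no
trivial submodule or quotient, $\bar T$ is irreducible.

\medskip

{\it $\bar I$ contains a transvection.} Otherwise
$\bar I=\langle\tau\rangle$. By purity on $\Spec(A/uA)$ there is a
prime $\fq\ni u$ of codimension $2$ where the \'etale rank is at most
$d-2$. By a), $u$ is a regular parameter of $A_\fq$. Let $A''$ be the
ring attached to $\fq$ as in the proof of Lemma \ref{inertia}. By (A),
the monodromy of $G_{A''}$ on $\bar T$ is contained in a conjugate of
$\langle\tau\rangle$, so it fixes a hyperplane pointwise. The connected
part of $G_{A''}$ satisfies the hypotheses of the theorem, and its Tate
module is a direct summand of $T$ of rank at least $2$. Modulo $p$ it
therefore has a non-zero invariant vector, which we have shown to be
impossible.

\medskip

Let $\Delta$ be the normal subgroup of $\bar\Gamma$ generated by such a
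transvection. By Clifford's theorem, $\bar T$ is a direct sum of
conjugate simple $\Delta$-modules. The transvection acts non-trivially
on exactly one summand, and this summand contains $W$. So the summands
are pairwise non-isomorphic, and $\bar\Gamma$ permutes them
transitively. As $\tau$ is the identity modulo $W$, it induces the
trivial permutation, and so do its conjugates. Hence $\Delta$ is
irreducible. For $d>2$ a homology is not a symplectic similitude, so it
does not normalize a symplectic group. McLaughlin's theorem now gives
$\Delta=SL(\bar T)$, and therefore $\bar\Gamma=GL(\bar T)$.
\hfill $\Box$

\bigskip

{\bf Proof of Corollary \ref{curves}.} The deformation ring is a
completed local ring of a smooth moduli scheme $M$ of curves with level
structure. Conditions a), b) and c) may be checked on $M$. By
\cite{FG}, Thm. 2.3, the locus of $p$-rank at most $g-i$ has pure
codimension $i$. This gives generic ordinarity and b).

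For a) and c) we use the first order variation of the Hasse--Witt map,
an idea which goes back to Koblitz \cite{Ko}. Let $\mathcal E$ and
$\mathcal D$ be the Hodge and the conjugate subbundle of
$\mathcal H=H^1_{dR}$. Both are Lagrangian, and $\mathcal D$ is
horizontal. The map $\mathcal E\to\mathcal H/\mathcal D$ is dual to
${\rm Lie}(\Ver)$. At a curve $S$ with $a$-number $j\ge1$ its kernel is
the $j$-dimensional space
$N=\mathcal E\cap\mathcal D\subset H^0(S,\Omega^1)$, and its cokernel
is the dual of $N$.

The derivative of this map in the direction
$\xi\in H^1(S,\mathcal T_S)$ induces the Kodaira--Spencer pairing
$(\omega,\omega')\mapsto\langle\xi,\omega\omega'\rangle$ on $N$. So the
tangent space at $S$ of the determinantal scheme $\{a\ge j\}$ is the
annihilator of the products $\omega\omega'$. The non-zero elements of
$N$ have $j$ distinct orders of vanishing at a given point. Their
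products therefore have at least $2j-1$ distinct orders, and span a
space of at least this dimension.

It follows that $\{a\ge j\}$ has codimension at least $2j-1$, which
gives c). It also follows that the hypersurface $u=0$ is smooth where
$a=1$, hence outside a set of codimension at least $3$ in $M$. By
Serre's criterion it is normal. \hfill $\Box$

\section{Examples}

i) Let $\dim A=1$. Then $\bar\Gamma$ has a normal Sylow $p$-subgroup.
So it differs from $GL_d(\bbF_q)$ if $d\ge2$, and two is the smallest
dimension in which the representation can be surjective.

\medskip

ii) Let $\fo=\bbF_q[[\vpi]]$, and let $S\subset\{1,\ldots,d\}$ contain
$d$. Over the power series ring in the variables $t_0$ and $t_r$, where
$r\in S-\{d\}$, consider the additive formal group with
$$[\vpi](Y)=t_0Y^{q^h}+\sum_{r\in S-\{d\}}t_rY^{q^{h+r}}+Y^{q^n}.$$
Here $\vpi$ maps to $t_0$ if $h=0$ and to $0$ otherwise. We have
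$\mu=1$, and the set of jumps is $S$. Suppose that $s=\gcd(S)>1$. Then
$[\vpi](\zeta Y)=\zeta^{q^h}[\vpi](Y)$ for $\zeta\in\bbF_{q^s}$. So
$X[\vpi^m](K^a)$ is generated by $d/s$ points under $\bbF_{q^s}$ and
$[\vpi]$, and these operators commute with the Galois action. Hence
$[\Gamma:\Gamma(m)]\le q^{md^2/s}$. As $d^2/s<d^2-1$, the group
$\Gamma$ contains no open subgroup of $SL(T)$. Thus, for fields $F$ of
characteristic $p$, no weaker condition on the set of jumps suffices in
Theorem \ref{regular} ii). For $h>0$ this is a local form of a
phenomenon which Pink \cite{Pi} found for Drinfeld modules.

\medskip

iii) Let $q=5$, $n=2$ and $h=0$. Let $H\subset GL_2(\bbF_5)$ be the
inverse image of $S_4\subset PGL_2(\bbF_5)$. It is transitive on the
six lines, and the stabilizer of a line is a split torus. Let $R_1$ be
Drinfeld's regular ring of level one, and put $A=R_1^H$. By
(\ref{product}), $\vpi$ has six prime divisors in $R_1$, one for each
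line, and has order $4$ along each. The group $H$ permutes them
transitively, with inertia groups of order $4$. So $\vpi A$ is a prime
ideal, and its jump is $1$. But $\bar\Gamma=H$ is not parabolic. Hence
the bound $q\ge7$ in Theorem \ref{parahoric} cannot be lowered.

\medskip

iv) Let $d\ge2$, and let $A$ be the regular ring $R_{h,m}$ of
\cite{St1}, section 4. Each primitive $\vpi^m$-torsion point is a
regular parameter of $A$. So $\mu<q^{nm}$ by (\ref{product}). The
number $1$ is a jump, and $\Gamma\subset GL(T)(m)$. Thus the level in
Theorem \ref{bound} cannot be replaced by anything smaller than
$\frac1n\log_q\mu$.

\end{document}
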